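\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\sE}{\mathsf E}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\uu}[2]{u^{(#1)}_{#2}}
\newcommand{\ub}[2]{\bar u^{(#1)}_{#2}}
\newcommand{\vv}[2]{v^{(#1)}_{#2}}
\newcommand{\nn}[2]{n^{(#1)}_{#2}}

\title[Loop-erased random walk, one vertex at a time]{Loop-erased random walk from a spin system, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helmuth and Shapira expressed the one-point function of loop-erased
random walk as a limit of correlation functions of a Grassmann spin
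system. We prove their theorem for the chiral action by a single
induction, in which removing a vertex from the spin system is matched
with a last-exit decomposition of the walk. No expansion in cycles and no
theory of heaps is needed. The version for their symmetric action, and
their two identities on general finite graphs, are false as stated. We
give counterexamples, and obtain corrected statements from the same
induction.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Loop-erased random walk} is the random self-avoiding path obtained
by deleting each loop of a random walk as soon as it is closed. Its
\emph{one-point function}, the probability that the path contains a given
vertex, is closely tied to the dimension of its scaling limit. Wiese and
Fedorenko~\cite{WF} studied this dimension by non-rigorous methods, using
a field theory with two complex fermions and one complex boson.

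Helmuth and Shapira~\cite{HS} introduced two lattice spin systems with this
field content, one with a \emph{symmetric} action and one with a
\emph{chiral} action, in order to represent the one-point function
rigorously. Their argument expands the correlation functions in coloured
paths and cycles, sums over colourings, and applies two results from
Viennot's theory of heaps of pieces~\cite{Viennot}. The simplest earlier
argument we know is that of Shapira and Wiese~\cite{SW}, whose action
reappears in~\cite{PSW}. It treats the chiral action, keeps the expansion,
and replaces the heaps by a sign-reversing involution on pairs consisting
of a walk and a family of cycles.

In this note we dispense with both the expansion and the combinatorics
used to resum it. We show that the correlation functions and the walk obey
the same recursion when one vertex is removed. This takes one algebraic
lemma and one induction, and uses no outside results.

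Here is the statement on $\Z^d$. Let $B_R(0)$ be the ball of radius $R$,
and let $\partial B_R(0)$ consist of its vertices that have a neighbour
outside it. Write $U'_{m^2}$ for the chiral three-point function of
Section~\ref{sec:precise} on $B_R(0)$, with unit edge weights, and with
vertex weights $m^2$ on the boundary and $0$ elsewhere.

\begin{theorem}\label{thm:ball}
Let $\omega$ be a simple random walk from $0$, stopped when it reaches
$\partial B_R(0)$. For every $b\in B_{R-1}(0)\setminus\{0\}$,
\begin{equation}\label{eq:ball}
\P[b\in\LE(\omega)]=\lim_{m^2\to\infty}\sum_{c\in\partial B_R(0)}U'_{m^2}(0,b,c).
\end{equation}
At finite $m^2$ the error is at most $2d/m^2$.
\end{theorem}

This is \cite[Theorem~1]{HS} for the chiral action, with a rate added.
That theorem is also asserted for the symmetric action, and is derived
from two statements on general graphs, \cite[Theorems~2 and~3]{HS}.
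\emph{These three further assertions are false as printed, so we do not
prove them in that form.} Section~\ref{sec:counter} gives counterexamples
with at most five vertices. Theorems~\ref{thm:chiral} and~\ref{thm:exact}
below replace them by exact identities valid on every finite connected
graph, one of them for a modified symmetric action.

Several of our ingredients are old. The product form of the chiral weight
and the cancellation of a boson against a fermion come from~\cite{HS}. The
last-exit description of loop-erasure is Lawler's; see~\cite{Lawler}.
Identity~\eqref{eq:A} below is a form of Cramer's rule, whose connection
with loop-erasure is discussed in~\cite{AB,Marchal}. Growing a path by
integration by parts, one vertex per step, is how Brydges, Imbrie and
Slade treat self-avoiding walk~\cite[Section~5.2.2]{BIS}. Our contribution
is to run these steps as one induction for the spin system of~\cite{HS}.

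\section{Precise formulation of the result}\label{sec:precise}

Let $\cV$ be a finite set, with edge weights $\beta_{xy}=\beta_{yx}\geq0$,
$\beta_{xx}=0$, and vertex weights $m_x^2\geq0$ that are not all zero. We
assume that the edges of positive weight form a connected graph, and put
$r_x=m_x^2+\sum_y\beta_{xy}$. The vertices $a,b,c$ in this section are
distinct.

\subsection{The spin systems}

Each vertex $x$ carries variables $\uu ix,\vv ix$ of three \emph{colours}
$i=1,2,3$. Those of colours $1$ and $2$ are Grassmann generators, and each
variable of colour $3$ is a product of two further generators. Thus every
variable has square zero, and
\[
\vv iy\uu ix=\epsilon_i\,\uu ix\vv iy,\qquad
\epsilon_1=\epsilon_2=-1,\quad\epsilon_3=1.
\]
The Berezin integral $\int$ extracts the coefficient of
$\prod_{x,i}\uu ix\vv ix$. Set
\[
\sigma^{(i)}_x\cdot\sigma^{(i)}_y=\uu ix\vv iy+\uu iy\vv ix,\qquad
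N_x=\frac{r_x}{2}\sum_i\sigma^{(i)}_x\cdot\sigma^{(i)}_x.
\]

\subsubsection{Chiral action}
With $\tau'_x=\sum_{i,y}\beta_{xy}\vv iy\uu ix$, the chiral action
of~\cite{HS} is
\[
S'=\sum_x\Bigl(N_x+\tau'_x-\tfrac12(\tau'_x)^2+\tfrac13(\tau'_x)^3\Bigr).
\]
Its expectation is $\ab F'=\int Fe^{S'}/\int e^{S'}$, and its three-point
function is
\[
U'(a,b,c)=m_c^2r_b\,\ab{\uu2c\vv2b\uu1b\vv1a}'.
\]

\subsubsection{Symmetric actions}
Put
\[
\tau^{(i)}_{xy}=\beta_{xy}\,\sigma^{(i)}_x\cdot\sigma^{(i)}_y,\qquad
D_x=\sum_i\Bigl(\sum_y\tau^{(i)}_{xy}\Bigr)^2,\qquad
H=\frac12\sum_{x,y}\bigl(\tau^{(3)}_{xy}-\tau^{(1)}_{xy}-\tau^{(2)}_{xy}\bigr).
\]
Since $\beta$ is symmetric, $H=\sum_x\tau'_x$. The symmetric action and
observable of~\cite{HS} are
\[
S=H+\sum_x\Bigl(N_x-\tfrac14D_x^2+\tfrac1{24}D_x^3\Bigr),\qquad
\mathcal O=m_c^2r_b^2\,\uu2c\vv2b\uu3b\vv3b\uu1b\vv1a,
\]
and $U(a,b,c)=\int\mathcal Oe^S/\int e^S$. We will keep $\mathcal O$ and
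replace $S$ by
\[
S_\lambda=H+\lambda\sum_x\Bigl(\tfrac12N_x^2+\tfrac16N_x^3\Bigr),
\]
with expectation $\ab\cdot_\lambda$. Like $S$, this action is local and
depends only on the products $\sigma^{(i)}_x\cdot\sigma^{(i)}_y$.

\subsection{Loop-erased random walk}

Let $X$ be the Markov chain that steps from $x$ to $y$ with probability
$p_{xy}=\beta_{xy}/r_x$, and is killed at $x$ with probability
$q_x=m_x^2/r_x$. Let $h$ be the last time at which it is alive, and write
$X_{[0,k]}=(X_0,\dots,X_k)$.

The \emph{loop-erasure} $\LE(\omega)$ of a finite walk is built by reading
the vertices of $\omega$ in order, starting from the empty path. A vertex
that is not on the current path is appended to it. If the vertex is on the
path, everything after it is deleted. The quantity of interest is
\[
P(a,b,c)=\P_a\bigl[b\in\LE(X_{[0,h]}),\ X_h=c\bigr].
\]

\subsection{Main results}

It is claimed in \cite[Theorem~3]{HS} and \cite[(35)]{SW} that $U'=P$. The
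correct formula reads the loop-erasure one step earlier.

\begin{theorem}\label{thm:chiral}
For distinct $a,b,c\in\cV$,
\[
U'(a,b,c)=\P_a\bigl[b\in\LE(X_{[0,h-1]}),\ X_h=c\bigr].
\]
\end{theorem}

This event contains the one defining $P$. They differ only when the last
step erases $b$, which requires the walk to survive its first visit to
$c$. Hence $0\leq U'-P\leq1-q_c=O(m_c^{-2})$.

The probability $P$ itself is obtained by adding a factor at $c$ to the
chiral observable, or by using the action $S_\lambda$. The second formula
replaces the claim $U=P\cdot(1+O(m_c^{-2}))$ of \cite[Theorem~2]{HS}.

\begin{theorem}\label{thm:exact}
For distinct $a,b,c\in\cV$,
\[
P(a,b,c)=m_c^2r_br_c^2\,\ab{\uu1c\vv1c\uu3c\vv3c\,\uu2c\vv2b\uu1b\vv1a}'
=\lim_{\lambda\to\infty}\lambda\ab{\mathcal O}_\lambda.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Take $\omega$ to be $X$ up to its first visit to the boundary. By
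Theorem~\ref{thm:chiral}, the sum in~\eqref{eq:ball} equals
$\P_0[b\in\LE(X_{[0,h-1]})]$. Outside an event of probability at most
$2d/m^2$, the chain is killed at that first visit. In that case
$\LE(\omega)$ is $\LE(X_{[0,h-1]})$ followed by a boundary vertex, and this
vertex is not $b$.
\end{proof}

On the same event $\omega=X_{[0,h]}$, so Theorem~\ref{thm:ball} also holds
with either expression of Theorem~\ref{thm:exact} in place of $U'$.
Section~\ref{sec:proof} proves Theorem~\ref{thm:chiral}, and so completes
the proof of Theorem~\ref{thm:ball}. Theorem~\ref{thm:exact} is deduced in
Section~\ref{sec:exact}.

\section{Proof of Theorem~\ref{thm:chiral}}\label{sec:proof}

\subsection{Removing a vertex from the spin system}

Put $\ub ix=r_x\uu ix$ and $\nn ix=\ub ix\vv ix$, so that
\[
N_x=\sum_i\nn ix,\qquad \tau'_x=\sum_{i,y}p_{xy}\vv iy\ub ix.
\]
Let $\sE[F]=\int Fe^{\sum_xN_x}/\int e^{\sum_xN_x}$. Since
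$e^{\sum_xN_x}=\prod_{x,i}(1+\nn ix)$, a product of distinct $\nn ix$ has
expectation $1$. A monomial that is not a multiple of such a product has
expectation $0$. For $\Lambda\subset\cV$ define
\[
[F]_\Lambda=\sE\Bigl[F\prod_{x\in\Lambda}(1+\tau'_x)\Bigr],\qquad
Z_\Lambda=[1]_\Lambda.
\]
As $(\tau'_x)^4=0$, we have $S'=\sum_x(N_x+\log(1+\tau'_x))$. Therefore
$\ab F'=[F]_\cV/Z_\cV$.

\begin{lemma}\label{lem:rules}
Let $F$ be a polynomial in the variables other than $\ub ix$. Then
\begin{align}
[F\vv ix]_\Lambda&=0\quad\text{and}\quad[F\nn ix]_\Lambda=[F]_\Lambda
&&\text{if }x\notin\Lambda,\label{eq:out}\\
[F\vv ix]_\Lambda&=\sum_yp_{xy}[F\vv iy]_{\Lambda\setminus x}
&&\text{if }x\in\Lambda.\label{eq:step}
\end{align}
\end{lemma}

\begin{proof}
The variable $\ub ix$ occurs in no $\tau'_z$ with $z\neq x$,
so~\eqref{eq:out} follows from the description of $\sE$ on monomials.
For~\eqref{eq:step}, expand the factor $1+\tau'_x$. By~\eqref{eq:out}, only
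the terms containing $\ub ix$ contribute. These give
$F\vv ix\,p_{xy}\vv iy\ub ix=p_{xy}F\vv iy\nn ix$, and $\nn ix$ can be
dropped by~\eqref{eq:out}.
\end{proof}

\subsection{Removing a vertex from the walk}

For a walk $\omega=(\omega_0,\dots,\omega_k)$ with $k\geq0$, let
$p(\omega)=\prod_{j<k}p_{\omega_j\omega_{j+1}}$, and let $\omega^-$ be
$\omega$ without its last entry. Let $\Omega_\Lambda(x,c)$ be the set of
walks from $x$ to $c$ for which $\omega^-$ stays in $\Lambda$. The endpoint
$c$ need not lie in $\Lambda$. Fix $b\in\cV$ and define
\[
G_\Lambda(x,c)=\sum_{\omega\in\Omega_\Lambda(x,c)}p(\omega),\qquad
K_\Lambda(x,c)=\sum_{\omega\in\Omega_\Lambda(x,c)}p(\omega)\,1_{b\in\LE(\omega^-)}.
\]
These sums are finite because $\sum_kp^k$ converges. If $x\notin\Lambda$,
then $G_\Lambda(x,c)=1_{x=c}$ and $K_\Lambda(x,c)=0$.

Let $x\in\Lambda$, and cut a walk $\omega\in\Omega_\Lambda(x,c)$ with
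$k\geq1$ at the last visit of $\omega^-$ to $x$. This decomposes $\omega$
bijectively into a walk in $\Omega_\Lambda(x,x)$, a step from $x$ to some
$y$, and a walk $\zeta\in\Omega_{\Lambda\setminus x}(y,c)$. At the cut the
erased path is the single vertex $x$, and $\zeta^-$ avoids $x$. So
$\LE(\omega^-)$ is $x$ followed by $\LE(\zeta^-)$. Consequently
\begin{align}
G_\Lambda(x,c)&=1_{x=c}+G_\Lambda(x,x)\sum_yp_{xy}G_{\Lambda\setminus x}(y,c),
\label{eq:G}\\
K_\Lambda(x,c)&=G_\Lambda(x,x)\sum_yp_{xy}K_{\Lambda\setminus x}(y,c)
\qquad\text{if }x\neq b,\label{eq:K}
\end{align}
while $K_\Lambda(b,c)=G_\Lambda(b,c)$ if $x=b\neq c$.

\subsection{The induction}

\begin{prop}\label{prop:main}
For all $\Lambda\subset\cV$ and $x,c\in\cV$,
\begin{align}
Z_{\Lambda\setminus x}&=Z_\Lambda G_\Lambda(x,x),\label{eq:A}\\
[\ub ic\vv ix]_\Lambda&=Z_\Lambda G_\Lambda(x,c)
&&\text{if $i\neq3$ or $c\notin\Lambda$},\label{eq:B}\\
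[\ub2c\vv2b\ub1b\vv1x]_\Lambda&=Z_\Lambda K_\Lambda(x,c)
&&\text{if $c\neq b$}.\label{eq:C}
\end{align}
\end{prop}

\begin{proof}
We use induction on $|\Lambda|$. If $x\notin\Lambda$, then~\eqref{eq:A} is
trivial and~\eqref{eq:B} follows from~\eqref{eq:out}. Both sides
of~\eqref{eq:C} vanish: apply~\eqref{eq:out} to $\vv1x$ if $x\neq b$, and
to $\vv2b$ if $x=b$. This covers $\Lambda=\emptyset$.

Now let $x\in\Lambda$. Put $\Lambda'=\Lambda\setminus x$ and
$\rho=\sum_yp_{xy}G_{\Lambda'}(y,x)$. Since $x\notin\Lambda'$, the
induction hypothesis~\eqref{eq:B} gives, for each of the three colours,
\[
\sum_yp_{xy}[\vv jy\ub jx]_{\Lambda'}=\epsilon_j\,\rho\,Z_{\Lambda'}.
\]
Expanding the factor $1+\tau'_x$, and using~\eqref{eq:out} to drop
$\nn ix$, we get
\[
Z_\Lambda=\Bigl(1+\rho\sum_j\epsilon_j\Bigr)Z_{\Lambda'},\qquad
[\nn ix]_\Lambda=\Bigl(1+\rho\sum_{j\neq i}\epsilon_j\Bigr)Z_{\Lambda'}.
\]
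The first sum of signs is $-1$, and~\eqref{eq:G} with $c=x$ says that
$G_\Lambda(x,x)(1-\rho)=1$. This proves~\eqref{eq:A}. The second sum of
signs is $0$ for $i\neq3$, which proves~\eqref{eq:B} for $x=c$.

For $x\neq c$, we apply in turn~\eqref{eq:step}, the induction hypothesis,
and~\eqref{eq:A} together with~\eqref{eq:G}:
\begin{equation}\label{eq:chain}
[\ub ic\vv ix]_\Lambda=\sum_yp_{xy}[\ub ic\vv iy]_{\Lambda'}
=Z_{\Lambda'}\sum_yp_{xy}G_{\Lambda'}(y,c)=Z_\Lambda G_\Lambda(x,c).
\end{equation}
This completes~\eqref{eq:B}. The same three steps, with~\eqref{eq:K} in
place of~\eqref{eq:G}, prove~\eqref{eq:C} for $x\neq b$.

Finally, for $x=b$ the monomial in~\eqref{eq:C} is $\nn1b\ub2c\vv2b$.
Apply~\eqref{eq:step} to $\vv2b$ and drop $\nn1b$ by~\eqref{eq:out}. What
remains is the second expression in~\eqref{eq:chain} with $i=2$, which
equals $Z_\Lambda G_\Lambda(b,c)=Z_\Lambda K_\Lambda(b,c)$.
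\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chiral}]
By~\eqref{eq:A} and $Z_\emptyset=1$ we have $Z_\cV>0$. By~\eqref{eq:C},
\[
U'(a,b,c)=q_c\,[\ub2c\vv2b\ub1b\vv1a]_\cV/Z_\cV=q_cK_\cV(a,c).
\]
This is the claim, since $\P_a[X_{[0,h]}=\omega]=p(\omega)q_c$ for every
walk $\omega$ from $a$ to $c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Write $M=\ub2c\vv2b\ub1b\vv1a$. We first show that
\begin{equation}\label{eq:P}
P(a,b,c)=q_c\,[M]_{\cV\setminus c}/Z_\cV.
\end{equation}
Proposition~\ref{prop:main} used only that $p$ is a non-negative matrix
with $\sum_kp^k$ convergent. We may therefore adjoin a vertex $c'$, with
its own variables, whose only non-zero entry in $p$ is $p_{cc'}=q_c$. Then
$K_\cV(a,c')=P(a,b,c)$, and $Z_\cV$ is unchanged by~\eqref{eq:out}.
Apply~\eqref{eq:C} with $\Lambda=\cV$, $x=a$ and endpoint $c'$. On the
left, $\ub2{c'}$ can be paired only with the term $q_c\vv2{c'}\ub2c$ of
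$1+\tau'_c$. The left side is thus $q_c[M]_{\cV\setminus c}$,
proving~\eqref{eq:P}.

Since $\nn1c\nn3c\ub2c\tau'_c=0$, rule~\eqref{eq:out} gives
$[\nn1c\nn3cM]_\cV=[M]_{\cV\setminus c}$. With~\eqref{eq:P}, this is the
first equality of the theorem.

For the second, put $\pi_x=\frac12N_x^2+\frac16N_x^3$. As $N_x^4=0$, we
have $e^{S_\lambda}=\prod_xe^{\tau'_x}(1+\lambda\pi_x)$. Also
$\mathcal O=q_c\nn3bM$, so $\mathcal O\pi_b=0$. Hence
$\lambda\int\mathcal Oe^{S_\lambda}$ and $\int e^{S_\lambda}$ are
polynomials in $\lambda$ of degree at most $|\cV|$. Their coefficients of
$\lambda^{|\cV|}$ are
\begin{equation}\label{eq:lead}
q_c\int\nn3bM\,e^{\tau'_b}\prod_{x\neq b}e^{\tau'_x}\pi_x
\qquad\text{and}\qquad\int\prod_xe^{\tau'_x}\pi_x.
\end{equation}
In each integrand the three variables $\ub ix$ occur in a single factor
attached to $x$, and only the part of that factor of degree three in them
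matters. Write $\simeq$ for equality of these parts. Both $N_x$ and
$\tau'_x$ have degree one, and $\vv2b\ub1bN_b=\vv2b\ub1b\nn3b$. Therefore
\begin{align*}
e^{\tau'_x}\pi_x&\simeq\tfrac16N_x^3+\tfrac12N_x^2\tau'_x
\simeq e^{N_x}(1+\tau'_x),\\
\ub2c\,e^{\tau'_c}\pi_c&\simeq\tfrac12\ub2cN_c^2\simeq\ub2c\,e^{N_c},\\
\vv2b\ub1b\nn3b\,e^{\tau'_b}&\simeq\vv2b\ub1b\nn3b\tau'_b
\simeq\vv2b\ub1b\,e^{N_b}(1+\tau'_b).
\end{align*}
Up to the common factor $\int e^{\sum_xN_x}$, the two quantities
in~\eqref{eq:lead} are thus $q_c[M]_{\cV\setminus c}$ and $Z_\cV>0$. Their
ratio is $P(a,b,c)$ by~\eqref{eq:P}.\qed

\section{Counterexamples}\label{sec:counter}

This section explains why the statements of~\cite{HS} had to be changed,
and is not used in the proofs above. All edges have weight $1$. We call
$p_{xy}\vv iy\ub ix$ an \emph{arrow} $x\to y$ of colour $i$.

\subsection{The chiral action}

Take the path $a-c-b$, with $m_a^2=m_b^2=0$ and $m_c^2>0$. The only
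self-avoiding walk from $a$ to $c$ misses $b$, so $P(a,b,c)=0$. But exactly
one term contributes to $[M]_\cV$. It has arrows $a\to c\to b$ of colour
$1$ and $b\to c$ of colour $2$, and equals $r_c^{-2}$. As $Z_\cV=q_c$, we
find $U'(a,b,c)=1/r_c\neq0$. This agrees with Theorem~\ref{thm:chiral},
since $1/r_c$ is the probability that the last step is from $b$ to $c$.

Thus \cite[Theorem~3]{HS} is false. The expansions in~\cite{HS,SW} omit the
terms in which the path of colour $1$ passes through $c$.

\subsection{The symmetric action}

Let $Q^{(i)}_x=\frac12(\sum_y\tau^{(i)}_{xy})^2$. This is the sum of all
products of an arrow into $x$ and an arrow out of $x$, both of colour $i$.
Since $D_x=2\sum_iQ^{(i)}_x$,
\[
e^S=\prod_xe^{N_x}e^{\tau'_x}
\Bigl(1-\kappa\sum_{i<j}Q^{(i)}_xQ^{(j)}_x+\mu\,Q^{(1)}_xQ^{(2)}_xQ^{(3)}_x\Bigr),
\qquad\kappa=\mu=2.
\]
The proofs in~\cite{HS} use $\kappa=1$, $\mu=2$ instead. We keep both
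constants general, to show that this discrepancy is not the cause of the
failure. We divide the numerator and denominator of $U$ by
$\int e^{\sum_xN_x}$, and omit from the numerator the factor $q_c$, which
tends to $1$ below. Both are then polynomials in the $p_{xy}$.

In a contributing term of the denominator, the arrows of colour $i$ form
disjoint cycles, each with sign $\epsilon_i$. In the numerator there is
also a path from $a$ to $b$ of colour $1$ and a path from $b$ to $c$ of
colour $2$. Each has sign $+1$ and avoids the cycles of its own colour, and
colour $3$ avoids $b$. Let $\nu_x$ be the number of colours that both enter
and leave $x$. If no two of the interaction terms can be used together, a
set of arrows occurs with multiplicity
\begin{equation}\label{eq:mult}
1-\kappa\sum_x\binom{\nu_x}2+\mu\sum_x\binom{\nu_x}3.
\end{equation}

First take the path $b-a-c$, with $m_a^2=m_b^2=0$. Again $P(a,b,c)=0$. The
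numerator has the arrow $a\to b$ of colour $1$, the arrows $b\to a\to c$ of
colour $2$, and possibly a cycle of colour $3$ on $\{a,c\}$. Only $a$ can
carry an interaction term. So the numerator is
\[
p_{ab}p_{ba}p_{ac}\bigl(1+(1-\kappa)p_{ac}p_{ca}\bigr),
\]
which tends to $1/4$ as $m_c^2\to\infty$. The denominator stays bounded, so
$U(a,b,c)$ does not tend to $0$. Hence \cite[Theorem~2]{HS} is false for
every choice of $\kappa$ and $\mu$.

Next take the setting of Theorem~\ref{thm:ball} with $d=1$, $R=2$ and
$b=1$, where $\P[b\in\LE(\omega)]=1/2$. In the limit $m^2\to\infty$, arrows
out of $\pm2$ have weight $0$ and the others have weight $1/2$. The only
cycles are those on $\{-1,0\}$ and $\{0,1\}$, each of weight $t=1/4$. Any
two interaction terms have a colour in common, and here they would then
share an arrow. So~\eqref{eq:mult} applies. We sort the terms of the
denominator by the number of cycles, and by whether they all lie on the
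same side of $0$. Using $\sum_i\epsilon_i=\sum_{i<j}\epsilon_i\epsilon_j=-1$
and $\epsilon_1\epsilon_2\epsilon_3=1$, the denominator is
\[
1-2t-\bigl[2(1-2\kappa)+2(1-\kappa)\bigr]t^2
+\bigl[2(1-6\kappa+2\mu)+6(1-4\kappa+\mu)\bigr]t^3.
\]
This is $5/16$ for $(\kappa,\mu)=(2,2)$ and $1/2$ for $(\kappa,\mu)=(1,2)$.

For $c=2$ the paths are $0\to1$ and $1\to2$, and colours $2$ and $3$ may
use the cycle on $\{-1,0\}$. The numerator is $t(1-(1-2\kappa)t^2)$. For
$c=-2$ the second path is $1\to0\to-1\to-2$, and only colour $3$ may use
that cycle. The numerator is $t^2(1+(1-2\kappa)t)$. The two numerators add
up to $t+t^2=5/16$. So $\sum_cU(0,1,c)$ tends to $1$ for the printed
action, and to $5/8$ for $(\kappa,\mu)=(1,2)$. Neither is $1/2$, and the
symmetric case of \cite[Theorem~1]{HS} is false.

\begin{thebibliography}{9}

\bibitem{AB} A.~Abdesselam and D.~C. Brydges.
Cramer's rule and loop ensembles. Preprint.

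\bibitem{BIS} D.~C. Brydges, J.~Z. Imbrie, and G.~Slade.
Functional integral representations for self-avoiding walk.
\emph{Probab. Surv.}, 6:34--61, 2009.

\bibitem{HS} T.~Helmuth and A.~Shapira.
Loop-erased random walk as a spin system observable.
\emph{J. Stat. Phys.}, 181(4):1306--1322, 2020.
Statements and numbering refer to arXiv:2003.10928.

\bibitem{Lawler} G.~F. Lawler.
Topics in loop measures and the loop-erased walk.
\emph{Probab. Surv.}, 15:28--101, 2018.

\bibitem{Marchal} P.~Marchal.
Loop-erased random walks, spanning trees and Hamiltonian cycles.
\emph{Electron. Commun. Probab.}, 5:39--50, 2000.

\bibitem{PSW} P.~Pisapia, A.~Shapira, and K.~J. Wiese.
Field theories for Laplacian growth. arXiv:2606.27263, 2026.

\bibitem{SW} A.~Shapira and K.~J. Wiese.
An exact mapping between loop-erased random walks and an interacting field
theory with two fermions and one boson. arXiv:2006.07899, version of June 2020.

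\bibitem{Viennot} G.~X. Viennot.
Heaps of pieces, I: Basic definitions and combinatorial lemmas.
In \emph{Combinatoire \'enum\'erative}, pages 321--350. Springer, 1986.

\bibitem{WF} K.~J. Wiese and A.~A. Fedorenko.
Field theories for loop-erased random walks.
\emph{Nucl. Phys. B}, 946:114696, 2019.

\end{thebibliography}

\end{document}
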